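\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Focal instantons and non-Arrhenius escape rates:\\
the Maier--Stein exponent is $1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean exit time of an irreversible small noise diffusion from a basin of attraction when the optimal escape paths are degenerate. Its reciprocal is shown to be equivalent to a finite-dimensional Laplace integral, whatever the set of optimal paths, and uniformly in parameters. The prefactor of the escape rate is unbounded exactly when some optimal path is focal. In the plane, its exponent can only be $0,\frac14,\frac13,\frac38,\dots$ or $\frac12$. As an application we disprove the scaling law of Maier and Stein (1996), which predicts the continuously varying exponent $(\mu+1)/6$ at the bifurcation of the escape path. In their model the exponent is $1/4$ for every $\mu>0$. We compute the constant and the crossover through the bifurcation.
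\end{abstract}

\section{Introduction}

Let $\tau$ be the first time at which the $d$-dimensional diffusion
\begin{equation}
dX_t=b(X_t)\,dt+\sqrt{\eps}\,\sigma(X_t)\,dW_t \label{SDE}
\end{equation}
leaves the basin of attraction $D$ of a stable equilibrium $x_0$ of $b$. Write the escape rate as
\begin{equation}
\frac{1}{\E_{x_0}\tau}=P(\eps)\,e^{-\Lambda/\eps}, \label{defP}
\end{equation}
where $\Lambda$ is the least Freidlin--Wentzell action \cite{FW} needed to reach $\partial D$. The paths that achieve it are called \textit{instantons}. For a gradient system with hyperbolic equilibria, the prefactor $P(\eps)$ has a finite limit as $\eps\downarrow0$. Maier and Stein \cite{MS93,MS96} observed that without detailed balance this should fail, even if all equilibria are hyperbolic, because the instanton itself can bifurcate. Their example, now a standard test case for rare event computations, is
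\begin{equation}
b(x,y)=\big(x-x^3-\alpha xy^2,\;-\mu(1+x^2)y\big),\qquad \sigma=\mathrm{Id},\qquad \alpha,\mu>0. \label{MS}
\end{equation}
Here the instanton splits in two at a critical value $\alpha=\alpha_c$. From a formal scaling theory near the saddle they derived the central prediction of \cite{MS96}, equation (9) there: at criticality,
\begin{equation}
P(\eps)\sim \mathrm{const}\cdot\eps^{-(\mu+1)/6}\qquad\text{for } 3/4<\mu<3. \label{conj}
\end{equation}
The law was proposed as universal among critical symmetric double wells in the plane, with $\mu$ the modulus of the ratio of the eigenvalues at the saddle. The other values of $\mu$ were left open.

We show that (\ref{conj}) is false and find what replaces it. Our main result, theorem \ref{main}, is a formula of the form
\begin{equation}
P(\eps)=\eps^{-(d-1)/2}\int_{\Sigma'} c_0(x)\,e^{-f(x)/\eps}\,dS(x)\,\big(1+O(\sqrt\eps)\big),\qquad c_0>0. \label{introformula}
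\end{equation}
Here $\Sigma'$ is a hypersurface crossed once by each instanton, and the smooth function $f(x)\ge0$ is the extra action needed to escape through $x$. The assumptions are\newline
(i) ellipticity, and a drift that points inwards at infinity;\newline
(ii) hyperbolicity of the sink $x_0$;\newline
(iii) that the cheapest points of $\partial D$ are finitely many hyperbolic saddles, each with one unstable direction, which crosses $\partial D$.

Nothing is assumed about the instantons. They may be degenerate to any order and there may be infinitely many. It follows from (\ref{introformula}) that $P(\eps)$ either converges or grows at least like $\eps^{-1/4}$, and that in the plane $P(\eps)=\eps^{-s+o(1)}$ with
\[
s=\frac12-\frac1{2k},\qquad k\in\{1,2,\dots,\infty\}
\]
(corollary \ref{exponents}). So no family of such planar systems has a continuously varying exponent. For the model (\ref{MS}) we prove in section \ref{secMS} that, for every $\mu>0$, the first bifurcation occurs at $\alpha_c=2\mu(\mu+1)$, where
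\begin{equation}
P(\eps)=\frac{\Gamma(1/4)}{\sqrt{2\pi^3}}\,\big(\mu\,\mathrm{B}(2\mu+1,4\mu)\,\eps\big)^{-1/4}\big(1+O(\sqrt\eps)\big). \label{critical}
\end{equation}
Here $\mathrm B$ is Euler's beta function. In the usual case $\mu=1$, $\alpha_c=4$, this gives $P(\eps)\approx1.28\,\eps^{-1/4}$, whereas (\ref{conj}) gives the exponent $1/3$. Theorem \ref{thmMS} extends (\ref{critical}) to a full neighbourhood of $\alpha_c$.

The guiding idea is that of Deuschel, Friz, Jacquier and Violante \cite{DFJV}, who study marginal densities at a fixed time. They treat the point-to-subspace problem by running the Hamiltonian flow backwards from the transversality conditions at the target. Degeneracy of a minimizer then becomes a finite-dimensional property of this flow, \textit{focality}, and their examples show that focality changes the algebraic factor in the expansion. Our time horizon is infinite and our target is $\partial D$. The transversality conditions are replaced by the stable manifold of the saddle for the Hamiltonian flow. Transported backwards, this manifold remains a smooth graph along every instanton, focal or not. We therefore solve the backward equation from the saddle and use the forward equation only near $x_0$. The density near the saddle, which is the singular object studied in \cite{MS96}, is never needed.

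Rigorous prefactors are known for reversible diffusions \cite{BEGK}, and for irreversible ones with a Gibbs invariant measure \cite{LMS,LS,BLM,LMN1}. Le Peutrec, Michel and Nectoux \cite{LMN2} treat non-Gibbsian diffusions with a smooth quasipotential, for exit through boundary points where $b\ne0$. The general formula of Bouchet and Reygner \cite{BR} is derived formally and concerns non-degenerate instantons. That regime, in which the integral (\ref{introformula}) is Gaussian, is not our subject. Berglund and Gentz \cite{BG1,BG2} obtain factors $\eps^{-1/4}$, and crossover functions like ours, for reversible systems with a \textit{non-hyperbolic saddle}; they point out that the phenomenon of \cite{MS96} has a different origin. The bifurcation of the instanton has been observed in analogue experiments \cite{Lu}. We know of no earlier rigorous result on the prefactor in the focal case.

Several tools are borrowed. Reducing a degenerate problem to a Laplace integral over intermediate points is Molchanov's method for heat kernels at the cut locus \cite{Mo,BBN}. Pairing two WKB solutions on a hypersurface is familiar from the work of Helffer and Sj\"ostrand on tunnelling \cite{HS}. The local error function ansatz at the saddle is that of \cite{BLM}. For smoothness of quasipotentials see \cite{DD,Day}, and for WKB expansions in regions of smoothness see \cite{FS,Sheu}. We prove the versions that we need.

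\section{The main result and its consequences}

In (\ref{SDE}) we take $b$ and $\sigma$ smooth on $\R^d$, with $a:=\frac12\sigma\sigma^T$ bounded and uniformly positive definite. The generator is
\[
L=\eps\,a\!:\!\nabla^2+b\cdot\nabla,\qquad a\!:\!\nabla^2=\sum_{i,j}a^{ij}\partial_i\partial_j,
\]
and we write $|p|_a^2=\langle ap,p\rangle$. The letters $c,C$ denote positive constants that do not depend on $\eps$. We assume that
\begin{equation}
\langle b(x),x\rangle\le -c|x|\quad\text{for } |x|\ge R_0. \tag{H1}\label{H1}
\end{equation}
Let $x_0$ be a hyperbolic sink of $b$, with basin $D\neq\R^d$, and let $\tau=\inf\{t\ge0:X_t\notin D\}$. The \textit{action} of a path and the \textit{Hamiltonian} are
\[
I(\phi)=\frac14\int|\dot\phi-b(\phi)|^2_{a^{-1}}\,dt,\qquad \cH(x,p)=\langle b(x),p\rangle+|p|_a^2 .
\]
Completing the square gives, for any $C^1$ function $S$ and any path $\phi$ from $x$ to $y$,
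\begin{equation}
I(\phi)=S(y)-S(x)+\int\Big(\tfrac14|\dot\phi-b-2a\nabla S|^2_{a^{-1}}-\cH(\phi,\nabla S)\Big)dt. \label{square}
\end{equation}
Allowing paths of any duration, put
\[
V(x)=\inf\{I(\phi):\phi\text{ joins }x_0\text{ to }x\},\qquad
U(x)=\inf\{I(\phi):\phi\text{ joins }x\text{ to }\R^d\setminus D\}.
\]
Both functions are locally Lipschitz, as one sees from straight segments. By (\ref{H1}), and (\ref{square}) with $S$ a small multiple of $|x|$, the action needed to go from a fixed compact set to $y$ tends to infinity with $|y|$. In particular $V$ is proper. Set
\[
\Lambda=\min_{\partial D}V=U(x_0),\qquad Z=\{z\in\partial D:V(z)=\Lambda\}.
\]
Our second assumption is
\begin{equation}
\parbox{0.82\textwidth}{$Z$ is finite. Each $z\in Z$ is a hyperbolic equilibrium of $b$ with a one-dimensional unstable manifold, of which one branch lies in $D$ and the other outside $\overline D$.} \tag{H2}\label{H2}
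\end{equation}
An \textit{instanton} is a path $\gamma:\R\to\overline D$ of action $\Lambda$ with $\gamma(-\infty)=x_0$ and $\gamma(+\infty)\in Z$, taken up to time shifts. The \textit{excess} and its zero set are
\[
f=V+U-\Lambda\ge0\quad\text{on }\overline D,\qquad \mathcal K=\{x\in\overline D:f(x)=0\}.
\]
The set $\mathcal K$ is compact. The points $(x_0,0)$ and $(z,0)$, $z\in Z$, are hyperbolic equilibria of the Hamiltonian flow. We write $\mathcal W^u$ for the unstable manifold of the first and $\mathcal W^s$ for the union of the stable manifolds of the others.

To follow a bifurcation we need parameters. A family of drifts $b_\theta$, smooth in $(x,\theta)$ and with $b_0=b$, is called \textit{admissible} if (\ref{H1}) holds uniformly and the basin $D_\theta$ of the continuation of $x_0$ does not explode. By this we mean that $x_n\in D_{\theta_n}$, $x_n\to x$ and $\theta_n\to0$ imply $x\in\overline D$. Condition (\ref{H2}) is required only at $\theta=0$.

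The next proposition contains all the geometry that we use. It is proved in section \ref{secgeo}.

\begin{proposition}\label{geo}
Assume (\ref{H1}) and (\ref{H2}).\newline
(a) $U>0$ on $D$. For some $R\in(0,\Lambda)$, the function $V$ is smooth near $\{V\le R\}\subset D$ and solves $\cH(x,\nabla V)=0$ there. The graph of $\nabla V$ is a piece of $\mathcal W^u$. The only critical point of $V$ in this set is $x_0$, and $Q:=\nabla^2V(x_0)$ is positive definite.\newline
(b) On an open neighbourhood $O$ of $\mathcal K\setminus\{x_0\}$ there is a smooth function $\ell$, with $\nabla\ell\ne0$, such that $D\cap O=\{\ell>0\}$, $U=\frac12\max(\ell,0)^2$ and
\begin{equation}
b\cdot\nabla\ell=\ell\,|\nabla\ell|_a^2. \label{eik}
\end{equation}
The graph of $-\ell\nabla\ell$ is a piece of $\mathcal W^s$. Each $z\in Z$ is a hyperbolic sink of $F:=b-2\ell\,a\nabla\ell$.\newline
(c) The set $\mathcal K\setminus(Z\cup\{x_0\})$ is the disjoint union of the instantons, and these are orbits of $F$.\newline
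(d) Let $0<r<R/2$. There is a smooth function $\psi\geq0$ on an open subset of $O\cap\{V>r\}$ such that $N:=\{\psi\le3\}$ is compact, $\mathcal K\cap\{V\ge2r\}\subset\{\psi<1\}$, and $F\cdot\nabla\psi<0$ on $N\setminus Z$.\newline
(e) In an admissible family, $V$ on $\{V\le R\}$ and $\ell$ near $N$ have continuations $V_\theta,\ell_\theta$ for small $\theta$. These are smooth in $(x,\theta)$, solve the same equations for $b_\theta$, describe the perturbed manifolds $\mathcal W^u,\mathcal W^s$, and vanish at the perturbed sink and saddles respectively. Within $N$, the set $\{\ell_\theta>0\}$ lies in $D_\theta$ and the set $\{\ell_\theta=0\}$ lies outside $D_\theta$. Orbits of $F_\theta$ that start in $N$ stay in $N$ and converge to the saddles.
\end{proposition}

For $\theta\ne0$ we put $U_\theta=\frac12\ell_\theta^2$; no variational meaning of $U_\theta$ or $V_\theta$ will be needed. Besides $F=b-2a\nabla U$ we use the vector fields
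\[
Y=b+2a\nabla V,\qquad G=\tfrac12(Y+F)=b+a\nabla V-a\nabla U.
\]
On $\mathcal K\cap\{0<V\le R\}$ we have $\nabla f=0$, so the three fields agree there. Since $Y\cdot\nabla V=|\nabla V|_a^2$, backward orbits of $Y$ converge exponentially fast to $x_0$. Two positive amplitudes are defined by
\begin{align}
Y\cdot\nabla K+(\dv Y-a\!:\!\nabla^2V)K&=0, & K(x_0)&=1, \label{eqK}\\
F\cdot\nabla M-(a\!:\!\nabla^2U)M&=0, & \ell M&\to1\text{ at }Z. \label{eqM}
\end{align}
The first is solved near $x_0$ and the second in $N\cap\{\ell>0\}$. The integral formulas given below show that both are smooth, also in $\theta$.

A \textit{section} is the boundary $\Sigma$ of a smooth domain $\Omega$ such that $x_0\in\Omega$, $\overline\Omega\subset\{V<R\}$ and $\langle Y,n\rangle>0$ on $\Sigma\cap\mathcal K$, where $n$ is the outer unit normal. The level set $\{V=R/2\}$ is an example. Each instanton meets a section exactly once.

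\begin{definition}[Focal instantons]
An instanton lifts to a Hamiltonian orbit in $\mathcal W^u\cap\mathcal W^s$. Its multiplicity is the number $\dim(T\mathcal W^u\cap T\mathcal W^s)-1$ along this orbit. The instanton is called \textbf{focal} if its multiplicity is positive.
\end{definition}

We subtract $1$ to discount time shifts. The definition in \cite{DFJV} is the same non-transversality, with the cotangent fibre over the starting point in place of $\mathcal W^u$ and the conormal bundle of the target in place of $\mathcal W^s$. By proposition \ref{geo}, the two tangent spaces are the graphs of $\nabla^2V$ and $-\nabla^2U$. Hence \textit{the multiplicity equals the nullity of the Hessian of $f|_\Sigma$} at the point where the instanton crosses $\Sigma$.

\begin{theorem}\label{main}
\textbf{(Escape rate)} Assume (\ref{H1}) and (\ref{H2}). Let $\Sigma$ be a section and $\Sigma'$ a sufficiently small open neighbourhood of $\Sigma\cap\mathcal K$ in $\Sigma$. Then, as $\eps\downarrow0$, uniformly for $x$ in any compact subset of $D$,
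\begin{equation}
\frac1{\E_x\tau}=\frac{\sqrt{\det Q}}{\pi\,(2\pi\eps)^{(d-1)/2}}\int_{\Sigma'}KM\,\langle G,n\rangle\,e^{-(U+V)/\eps}\,dS\;\big(1+O(\sqrt\eps)\big). \label{formula}
\end{equation}
For an admissible family, (\ref{formula}) holds for $b_\theta$, with $U_\theta,V_\theta$ in place of $U,V$, uniformly for $\theta$ in a neighbourhood of $0$.
\end{theorem}

\begin{remark}[Choice of section]
We have $G\cdot\nabla f=\cH(x,\nabla V)-\cH(x,-\nabla U)=0$. Near $\mathcal K$, the flow of $G$ therefore identifies the functions $f|_\Sigma$ for different sections.
\end{remark}

The proof rests on three lemmas. We treat the family at once and drop the index $\theta$. Where the unperturbed functions are meant we write $U_0,V_0$. All constants are uniform in small $\theta$. Fix $r>0$ with $\{V_0\le5r\}\subset\Omega$, and take $\psi$ from proposition \ref{geo}(d). We choose $\Sigma'$ so small that its closure lies in $\{\psi<1\}\cap D_0$ and $\langle G,n\rangle>0$ on that closure. Put
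\[
A=\{V_0\le r\},\qquad \tau_A=\inf\{t\ge0:X_t\in A\},\qquad u(x)=\mathbb P_x(\tau<\tau_A).
\]
For small $\theta$ we have $V\le2r$ on $A$ and $V\ge4r$ on $\Sigma$. The function $u$ solves $Lu=0$ in $D\setminus A$.

\begin{lemma}\label{crude}
Given $\delta>0$ and a compact subset of $\R^d$, for all small $\eps,\theta$ and all $x$ in this set,
\[
u(x)\le e^{-(U_0(x)-\delta)/\eps},\qquad \E_x[\tau\wedge\tau_A]\le e^{\delta/\eps}.
\]
\end{lemma}

\begin{proof}
We use the large deviation principle on bounded time intervals, locally uniformly in the starting point \cite[Ch.~5, \S3]{FW}. It holds along any sequence $(\eps,\theta)\to0$, with the action of $b_0$. Only events determined before the exit from a compact set occur, so the growth of the coefficients plays no role.

The first bound is trivial unless $U_0(x)\ge\delta$, which confines $x$ to a compact subset of $D_0$. Choose a compact $D'\subset D_0$ containing $A$ and these points, so large that every path from such an $x$ to $\partial D'$ has action at least $U_0(x)-\delta/2$. For small $\theta$ we have $D'\subset D_\theta$. Orbits of $b_0$ that start in $D'$ enter the interior of $A$ in bounded time. Hence a path that stays in $D'\setminus\operatorname{int}A$ for a time $t_1$ has action greater than $\max_{D'}U_0$, if $t_1$ is large. On the event $\{\tau<\tau_A\}$ the process either reaches $\partial D'$ by time $t_1$ or stays in $D'\setminus A$ until then. The large deviation upper bound gives the claim.

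For the second bound, let $\mathcal B$ be a large closed ball. A point of $\overline{D_0}$ can be joined to $x_0$ with arbitrarily small action. By compactness there is $t_2$ such that all points near $\mathcal B\cap\overline{D_0}$ can be joined to $x_0$ in time $t_2$ with action less than $\delta/3$. By admissibility these points include $\mathcal B\cap D_\theta$. So $\mathbb P_x(\tau_A\le t_2)\ge e^{-\delta/(2\eps)}$ on $\mathcal B\cap D_\theta$. Now run the process for a time $t_2$, wait until it is in $\mathcal B$, and repeat. By (\ref{H1}) each round has bounded mean duration. The mean number of rounds begun before $\tau\wedge\tau_A$ is at most $e^{\delta/(2\eps)}$.
\end{proof}

We next make the estimate of $u$ sharp. Let $F_t$ be the flow of $F$, and define on $N$
\[
\ell_1(x)=\int_0^\infty\exp\Big(-\int_0^t|\nabla\ell|_a^2(F_sx)\,ds\Big)\,(a\!:\!\nabla^2\ell)(F_tx)\,dt .
\]
The weight decays exponentially. The derivatives of $F_t$ are bounded in $t$, since the orbits converge to hyperbolic sinks. So $\ell_1$ is smooth, and it solves $F\cdot\nabla\ell_1-|\nabla\ell|_a^2\ell_1+a\!:\!\nabla^2\ell=0$. Using $F\cdot\nabla\ell=-\ell|\nabla\ell|_a^2$, one checks that $M=\ell^{-1}e^{-\ell\ell_1}$ is the solution of (\ref{eqM}). With $\Phi$ the standard normal distribution function, set
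\[
\ell_\eps=\ell+\eps\ell_1,\qquad \tilde u=2\Phi(-\ell_\eps/\sqrt\eps).
\]

\begin{lemma}\label{sharp}
On $\{\psi\le1,\ \ell>0\}$ we have $|u-\tilde u|\le C\sqrt\eps\,\tilde u$ and $|L\tilde u|\le C\eps\,\tilde u$.
\end{lemma}

\begin{proof}
We apply the maximum principle in $N^+=\{\psi<3,\ \ell>0\}$, which is contained in $D\setminus A$. By (\ref{eik}) and the equation for $\ell_1$,
\[
L\ell_\eps=\ell_\eps|\nabla\ell_\eps|_a^2+O(\eps^2).
\]
Put $\nu=\sqrt\eps\,\Phi'(s)/\Phi(-s)$ with $s=\ell_\eps/\sqrt\eps$. In $N^+$ we have $s\ge-1$, so the usual bounds for the Mills ratio give
\[
\nu\ge\max(\ell_\eps,c\sqrt\eps),\qquad \nu=\ell+O(\sqrt\eps).
\]
Differentiating $\tilde u$, we find
\[
\eps\nabla\tilde u=-\nu\,\tilde u\,\nabla\ell_\eps,\qquad
L\tilde u=-\frac{\nu\tilde u}{\eps}\big(L\ell_\eps-\ell_\eps|\nabla\ell_\eps|_a^2\big)=O(\eps\nu)\,\tilde u .
\]
This proves the second estimate. It also shows that, for any smooth $h$,
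\[
\tilde u^{-1}L(\tilde uh)=Lh-2\nu\langle a\nabla\ell_\eps,\nabla h\rangle+O(\eps\nu)\,h .
\]
We use this for $h_1=1+\ell_\eps$ and for $h_2=e^{\eta(\psi-2)/\eps}$, where $\eta>0$:
\begin{align*}
\tilde u^{-1}L(\tilde uh_1)&=(\ell_\eps-2\nu)|\nabla\ell_\eps|_a^2+O(\eps\nu)\le-c\nu,\\
\tilde u^{-1}L(\tilde uh_2)&=\frac{\eta h_2}{\eps}\Big(F\cdot\nabla\psi+\eta|\nabla\psi|_a^2+O(\sqrt\eps)\Big).
\end{align*}
Fix $\eta$ so small that the second expression is negative on $\{1\le\psi\le3\}$ for all small $\eps,\theta$. On $\{\psi\le1\}$ it is $O(\eps^{-1}e^{-\eta/\eps})$. Therefore, for fixed $C_1\ge1$ and small $\eps$, the function
\[
\bar u=\tilde u\,\big(C_1\sqrt\eps\,h_1+h_2\big)
\]
satisfies $L\bar u\le-|L\tilde u|=-|L(u-\tilde u)|$ in $N^+$.

It remains to check that $|u-\tilde u|\le\bar u$ on $\partial N^+$. On the smooth hypersurface $\{\ell=0\}$, the function $u$ takes the boundary value $1$ and $\tilde u=1+O(\sqrt\eps)$. There it suffices to take $C_1$ large. On $\{\psi=3,\ \ell\ge0\}$ we have $h_2=e^{\eta/\eps}$ and $\tilde u\ge c\sqrt\eps\,e^{-\ell^2/(2\eps)}$, while $|\frac12\ell^2-U_0|\le\eta/4$ for small $\theta$. Lemma \ref{crude} with $\delta=\eta/4$ then gives $\max(u,\tilde u)\le\tilde uh_2$. Hence $|u-\tilde u|\le\bar u$ in $N^+$. On $\{\psi\le1\}$ we have $h_2\le e^{-\eta/\eps}$, and the first estimate follows.
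\end{proof}

The third lemma controls the variation of the mean exit time near $x_0$. It matters that only a power of $\eps$ is lost.

\begin{lemma}\label{level}
There is an integer $m$ with the following property. Let $w$ be smooth on $\overline\Omega$, with $|Lw|\le1$ and $w(x_0)=0$, and put $\beta=1+\sup_\Sigma|w|e^{-V/\eps}$. Then $|w|\le C\eps^{-m}\beta\,e^{V/\eps}$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\chi(t)=\int_1^te^ss^{-m}\,ds$. We have $b\cdot\nabla V=-|\nabla V|_a^2$ and $|\nabla V|_a^2\ge cV$. So, if $m$ is large, on $\{V\ge\eps\}$
\[
L\big[\chi(V/\eps)\big]=\chi'(V/\eps)\Big(a\!:\!\nabla^2V-m\frac{|\nabla V|_a^2}{V}\Big)\le-\chi'(V/\eps)\le-c .
\]
On $\Sigma$ we have $\chi(V/\eps)\ge c\eps^me^{V/\eps}$. Let $w_-\le0\le w_+$ be the extreme values of $w$ on $\{V\le\eps\}$, and put $\beta'=C\eps^{-m}\beta$ with $C$ large. The maximum principle gives
\begin{equation}
w_--\beta'\chi(V/\eps)\le w\le w_++\beta'\chi(V/\eps)\qquad\text{in }\Omega\cap\{V\ge\eps\}. \label{twosided}
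\end{equation}
In particular the oscillation $\omega$ of $w$ on $\{V\le2\eps\}$ is at most $w_+-w_-+C\beta'$.

In the variable $(x-x_0)/\sqrt\eps$, the sets $\{V\le\eps\}$ and $\{V\le2\eps\}$ converge to two nested ellipsoids, on which $L$ is uniformly elliptic with bounded coefficients. Harnack's inequality \cite[Ch.~9]{GT} therefore gives $w_+-w_-\le\vartheta\omega+C$, with $\vartheta<1$ independent of $\eps$. Thus $w_+-w_-\le C\beta'$. The lemma follows from (\ref{twosided}) and $\chi(t)\le e^t$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
\textit{Step 1: an approximate invariant density in $\Omega$.} Let $L^*$ be the formal adjoint of $L$ and put $q=\dv Y-a\!:\!\nabla^2V$. For smooth $h$,
\[
e^{V/\eps}L^*(he^{-V/\eps})=-(Y\cdot\nabla h+qh)+\eps\,\partial_i\partial_j(a^{ij}h).
\]
Suppose that $\rho$ is $e^{-V/\eps}$ times a polynomial in $\eps$ with smooth coefficients, and that $L^*\rho=\eps^j(g+O(\eps))e^{-V/\eps}$. Then $g(x_0)=0$. Indeed $L^*\rho$ is a divergence, so $\int_\Omega L^*\rho$ is exponentially small, and Laplace's method applies.

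Taking $\rho=e^{-V/\eps}$ shows that $q(x_0)=0$. Hence $K=\exp\big(-\int_{-\infty}^0q(Y_tx)\,dt\big)$ is smooth and solves (\ref{eqK}), where $Y_t$ is the flow of $Y$. Put $K_0=K$. Once $K_0,\dots,K_{j-1}$ are defined, the same observation shows that $g_j=\partial_i\partial_l(a^{il}K_{j-1})$ vanishes at $x_0$. Then $K_j=K\int_{-\infty}^0(g_j/K)(Y_tx)\,dt$ is smooth and solves $Y\cdot\nabla K_j+qK_j=g_j$. The function $\rho=\sum_{j=0}^{m+d}\eps^jK_je^{-V/\eps}$ satisfies
\begin{equation}
|L^*\rho|\le C\eps^{m+d+1}e^{-V/\eps},\qquad \int_\Omega\rho=\frac{(2\pi\eps)^{d/2}}{\sqrt{\det Q}}\big(1+O(\eps)\big). \label{rho}
\end{equation}
For smooth $w$, Green's formula reads
\begin{equation}
\int_\Omega(\rho Lw-wL^*\rho)=J(w):=\int_\Sigma\big\langle\eps\rho\,a\nabla w-\eps w\dv(a\rho)+\rho w\,b,\;n\big\rangle\,dS. \label{green}
\end{equation}
The integrand of $J(w)$ is bounded by $Ce^{-V/\eps}(|w|+\eps|\nabla w|)$. Gradients are controlled by the interior elliptic estimate, rescaled to balls of radius $\eps$:
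\begin{equation}
\eps|\nabla w(x)|\le C\sup_{|x'-x|\le\eps}\big(|w|+\eps|Lw|\big)(x'). \label{grad}
\end{equation}
On such balls, $e^{-V/\eps}$, $e^{-U_0/\eps}$ and $\tilde u$ vary by bounded factors.

\textit{Step 2: the flux of $u$.} Let $\mathcal I$ be the integral in (\ref{formula}), and let $\Lambda_\theta$ be the minimum of $U+V$ on the closure of $\Sigma'$. As $\theta\to0$ we have $\Lambda_\theta\to\Lambda$, and the minimum is attained close to $\Sigma\cap\mathcal K$. Hence
\begin{equation}
c\,\eps^{(d-1)/2}e^{-\Lambda_\theta/\eps}\le\mathcal I\le Ce^{-\Lambda_\theta/\eps}. \label{Ibounds}
\end{equation}
On $\Sigma\setminus\Sigma'$ we have $U_0+V_0\ge\Lambda+c$. By lemma \ref{crude} and (\ref{grad}), the contribution of this set to $J(u)$ is exponentially small compared with $\mathcal I$. On $\Sigma'$, lemma \ref{sharp}, (\ref{grad}) and the tail expansion of $\Phi$ give
\[
u=\sqrt{2\eps/\pi}\;Me^{-U/\eps}\big(1+O(\sqrt\eps)\big),\qquad \eps\nabla u=u\,\big(-\nabla U+O(\sqrt\eps)\big).
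\]
Also $\eps\dv(a\rho)=\rho\,(-a\nabla V+O(\eps))$. Since $\langle G,n\rangle\ge c$ on $\Sigma'$, we obtain
\begin{equation}
J(u)=\sqrt{2\eps/\pi}\;\mathcal I\,\big(1+O(\sqrt\eps)\big). \label{Ju}
\end{equation}

\textit{Step 3: the mean exit time.} By (\ref{H1}), (\ref{H2}) and ellipticity, $\E_x\tau$ is locally bounded for each $\eps$. Put $T=\E_{x_0}\tau$ and $w(x)=T-\E_x\tau$, so that $Lw=1$ in $D$ and $w(x_0)=0$. The strong Markov property gives
\[
w(x)=Tu(x)-\E_x[\tau\wedge\tau_A]+\E_x\big[w(X_{\tau_A});\tau_A<\tau\big].
\]
Recall that $V\le2r$ on $A$. By lemmas \ref{crude} and \ref{level}, on any fixed compact subset of $D_0$,
\begin{equation}
|w-Tu|\le C\beta e^{3r/\eps}. \label{wTu}
\end{equation}
On $\Sigma$ we have $V\ge4r$ and, by step 2, $ue^{-V/\eps}\le Ce^{-\Lambda_\theta/\eps}$. So (\ref{wTu}) gives $\beta\le1+CTe^{-\Lambda_\theta/\eps}+C\beta e^{-r/\eps}$, and therefore
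\[
\beta\le C\big(1+Te^{-\Lambda_\theta/\eps}\big).
\]
Now insert $w$ in (\ref{green}). By (\ref{rho}) and lemma \ref{level}, $\int_\Omega wL^*\rho=O(\eps^{d+1}\beta)$. By (\ref{wTu}) and (\ref{grad}), $J(w-Tu)=O(\beta e^{-r/\eps})$. Thus
\[
\int_\Omega\rho=T\,J(u)+O(\eps^{d+1})\big(1+Te^{-\Lambda_\theta/\eps}\big).
\]
By (\ref{rho}), (\ref{Ibounds}) and (\ref{Ju}), the error term is $O(\eps)\big(\int_\Omega\rho+TJ(u)\big)$. Hence $1/T=(1+O(\eps))\,J(u)/\int_\Omega\rho$, which is (\ref{formula}) for $x=x_0$.

It follows that $\beta\le C$ and $T\ge c\eps^{(d-1)/2}e^{4r/\eps}$. By (\ref{wTu}), lemma \ref{crude} and the positivity of $U_0$, the ratio $w/T$ is exponentially small on compact subsets of $D_0$. This gives the other starting points.
\end{proof}

\subsection{Corollary on non-Arrhenius exponents}

Recall the prefactor $P(\eps)$ from (\ref{defP}).

\begin{corollary}\label{exponents}
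\textbf{(Exponents)} Assume (\ref{H1}), (\ref{H2}) and $d\ge2$.\newline
(a) One always has $c\le P(\eps)\le C\eps^{-(d-1)/2}$. If no instanton is focal, then $P(\eps)$ has a finite limit. If some instanton has multiplicity $j\ge1$, then $P(\eps)\ge c\,\eps^{-j/4}$.\newline
(b) Let $d=2$, and let $2k\in\{2,4,\dots,\infty\}$ be the highest order of a zero of $f|_\Sigma$. Then $P(\eps)=\eps^{-s+o(1)}$ with $s=\frac12-\frac1{2k}$. If $k<\infty$, then $P(\eps)\sim c\,\eps^{-s}$.\newline
(c) If $a$ and $b$ are real analytic, then $P(\eps)\sim c\,\eps^{-s}|\log\eps|^j$ for some rational $s$ and some integer $0\le j\le d-2$.
\end{corollary}

\begin{proof}
Theorem \ref{main} gives (\ref{introformula}) with a smooth positive amplitude $c_0$.

(a) The two general bounds are (\ref{Ibounds}). If no instanton is focal, the zeros of $f|_\Sigma$ are non-degenerate, hence finite in number, and Laplace's method gives the limit. Near a zero of nullity $j$, the Morse lemma with parameters gives coordinates $(\xi,\zeta)\in\R^{d-1-j}\times\R^j$ in which $f=|\xi|^2+f_1(\zeta)$. The function $f_1$ is non-negative and its Hessian vanishes at $0$, so $f_1(\zeta)=O(|\zeta|^4)$. The integral in (\ref{introformula}) is then at least $c\,\eps^{(d-1-j)/2+j/4}$.

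(b) Now $\Sigma$ is a curve. If all zeros have finite order, they are finitely many, and a zero of order $2i$ contributes $(c+o(1))\eps^{1/(2i)}$ to the integral. A zero of infinite order contributes at least $c_\delta\eps^\delta$ for every $\delta>0$, and (a) gives the matching upper bound.

(c) Take $\Sigma=\{V=R/2\}$. The manifolds $\mathcal W^u,\mathcal W^s$ are analytic, hence so are $\Sigma'$ and $f|_{\Sigma'}$. We use the following consequence of resolution of singularities \cite[Ch.~7]{AGV}, \cite{Wa}. Let $f\ge0$ be analytic on a manifold of dimension $d-1$, with compact non-empty zero set. Let $c_0\ge0$ be smooth, compactly supported and positive on that set. Then $\int c_0e^{-f/\eps}\sim c\,\eps^\lambda|\log\eps|^j$, with $\lambda$ rational and $0\le j\le d-2$.
\end{proof}

\section{The backward Hamiltonian flow along instantons}\label{secgeo}

\textit{This section proves proposition \ref{geo}.} The main point is that $U$ is smooth along every instanton, including the focal ones.

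We recall that the stable and unstable manifolds of a hyperbolic equilibrium of a Hamiltonian flow are Lagrangian, lie in its energy level, and locally depend smoothly on parameters. At an equilibrium $(x,0)$ the linearized flow is
\[
\dot\xi=B\xi+2a\varpi,\qquad\dot\varpi=-B^T\varpi,\qquad B=Db(x).
\]

\subsection{The sink and the saddles}

At $x_0$ put $\Xi=2\int_0^\infty e^{tB}a\,e^{tB^T}dt$. This matrix is positive definite and satisfies $B\Xi+\Xi B^T+2a=0$, so the unstable subspace is $\{\xi=\Xi\varpi\}$. Hence $\mathcal W^u$ is locally the graph of $\nabla\tilde V$, where $\tilde V(x_0)=0$, $\nabla^2\tilde V(x_0)=\Xi^{-1}$ and $\cH(x,\nabla\tilde V)=0$. Apply (\ref{square}) with $S=\tilde V$ in a small sublevel set $\{\tilde V\le2R\}$. Paths from $x_0$ that leave this set cost at least $2R$. Paths to $x$ inside it cost at least $\tilde V(x)$, with equality for the backward orbit of $b+2a\nabla\tilde V$. So $V=\tilde V$ on this set and $V\ge2R$ outside it. The set lies in $D$, because $b\cdot\nabla\tilde V=-|\nabla\tilde V|_a^2$.

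Let $x\in D$. By Gronwall's lemma, a path from $x$ with very small action follows the orbit of $b$, inside $D$, until it enters $\{V<R\}$. From there it costs at least $\Lambda-R$ to leave $D$. Thus $U(x)>0$, and (a) is proved.

We shall use the following consequence of the definitions of $U$ and $V$. Let $\phi$ run from $x\in D$ to its first point on $\partial D$, with $I(\phi)\le U(x)+\delta$. Then every point $y$ of $\phi$ satisfies
\begin{equation}
f(y)\le f(x)+\delta,\qquad U(y)\le U(x)+\delta. \label{confine}
\end{equation}

\begin{lemma}\label{saddle}
Assertion (b) holds in a small ball $O_z$ around each $z\in Z$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ be the unstable eigenvalue of $B=Db(z)$. Choose $e$ with $B^Te=\lambda e$ and $|e|_a^2=\lambda$. The stable subspace of $B$ is $e^\perp$. The subspace $\{\varpi=-\langle e,\xi\rangle e\}$ is invariant under the linearized flow, and on it $\dot\xi=(B-2aee^T)\xi$. This matrix equals $B$ on $e^\perp$ and has $e$ as a left eigenvector with eigenvalue $-\lambda$. So we have found the stable subspace of $(z,0)$. It follows that $\mathcal W^s$ is locally the graph of $-\nabla\tilde U$, where $\tilde U(z)=0$ and $\nabla^2\tilde U(z)=ee^T$, and that $z$ is a hyperbolic sink of $b-2a\nabla\tilde U$.

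The local stable manifold of $z$ for $b$ is a hypersurface tangent to $e^\perp$. Its lift with $p=0$ lies in $\mathcal W^s$, so $\tilde U$ and $\nabla\tilde U$ vanish on it. By Taylor's formula $\tilde U=\frac12\ell^2$, where $\ell$ is a smooth defining function of this hypersurface. The equation $\cH(x,-\nabla\tilde U)=0$ becomes (\ref{eik}).

Choose the sign so that $\ell>0$ on the unstable branch that lies in $D$. By (\ref{eik}) the flow of $b$ preserves the sign of $\ell$. An orbit that starts near $z$ with $\ell\ne0$ therefore leaves a fixed neighbourhood of $z$ close to the branch of the same sign. By (\ref{H2}), $D=\{\ell>0\}$ near $z$.

As $\delta\downarrow0$, the compact sets $\{f\le\delta,\ U\le\delta\}$ decrease to $Z$. By (\ref{confine}), nearly optimal paths from a point $x\in D$ close to $z$ stay close to $z$. Then (\ref{square}) with $S=-\frac12\ell^2$ gives $U(x)\ge\frac12\ell(x)^2$. The orbit of $F$ from $x$ gives equality.
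\end{proof}

\subsection{Optimal rays and Jacobi fields}

Take the balls $O_z$ disjoint, and so small that $\{z\}$ is the only non-empty invariant set of $b$ in $O_z$. Choose $\delta_0>0$ such that $\{f\le\delta_0\}\cap\partial D$ lies in their union. An \textit{optimal ray} from $x$ is a path $\phi:[0,\infty)\to\overline D$ with $\phi(0)=x$ and
\[
U(x)=I(\phi|_{[0,t]})+U(\phi(t))\qquad\text{for all }t\ge0.
\]
For an arbitrary path the inequality $\le$ holds. By weak compactness and lower semicontinuity of $I$, optimal rays from a convergent sequence of points have a subsequence that converges locally uniformly to an optimal ray.

\begin{lemma}\label{rays}
Let $x\in D$ with $f(x)\le\delta_0$ and $U(x)<\Lambda$. There is an optimal ray from $x$. Every such ray is the projection of a Hamiltonian orbit $(\phi,p)$ in $\mathcal W^s$ with $p\ne0$, and $\ell(\phi(t))>0$ for large $t$. If $U$ is differentiable at $x$, then $p(0)=-\nabla U(x)$.
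\end{lemma}

\begin{proof}
Take a minimizing sequence for $U(x)$, stop each path on $\partial D$, and continue it by the flow of $b$. A subsequential limit is an optimal ray.

Any optimal ray stays in the compact set $\{f\le f(x),\ U\le U(x)\}$, which does not contain $x_0$. Since its action is finite, its $\omega$-limit set is invariant under the flow of $b$. This set cannot meet $D$, for then it would contain $x_0$. So it lies in one ball $O_z$, and $\phi(t)\to z$.

Each arc of $\phi$ minimizes the action among paths of any duration with the same endpoints. Hence $\phi$ is smooth and lifts to a Hamiltonian orbit with $\dot\phi=b+2ap$ and $\cH=0$. The last equation gives $|p|\le C|b(\phi)|\to0$, so the orbit lies in $\mathcal W^s$. If $p$ vanished once it would vanish identically, which would give $U(x)=0$. For large $t$ we have $p=-\ell\nabla\ell$ and $\ell\ge0$, hence $\ell>0$.

Finally, let $U$ be differentiable at $x$. Then $\frac14|v-b(x)|^2_{a^{-1}}+\langle\nabla U(x),v\rangle\ge0$ for all $v$, with equality at $v=\dot\phi(0)$. The derivative in $v$ vanishes there, which says that $p(0)=-\nabla U(x)$.
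\end{proof}

\begin{lemma}\label{smooth}
Let $x\in\mathcal K\setminus(Z\cup\{x_0\})$. Exactly one instanton passes through $x$, and $U$ is smooth near $x$.
\end{lemma}

\begin{proof}
We have $x\in D$ and $0<V(x)<\Lambda$, so lemma \ref{rays} applies to all points near $x$. Parametrize a minimizing sequence for $V(x)$ on $(-\infty,0]$, letting each path first rest at $x_0$. A subsequential limit $\phi^-$ satisfies $V(x)=V(\phi^-(t))+I(\phi^-|_{[t,0]})$ for all $t\le0$. It stays in $\{V\le V(x)\}$, a compact subset of $D$. Its $\alpha$-limit set is invariant under $b$, hence equals $\{x_0\}$.

The path $\phi^-$ followed by any optimal ray from $x$ has action $V(x)+U(x)=\Lambda$. It is an instanton $\gamma$, and it is smooth because it minimizes the action. So all optimal rays from $x$ have the initial velocity $\dot\phi^-(0)$, and they coincide. Every tail of an instanton is an optimal ray, so $\gamma$ is the only instanton with $\gamma(0)=x$.

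Choose $t_1>0$ with $\gamma(t_1)\in O_z\cap D$, where $U$ is known to be smooth. For $y$ near $\gamma(t_1)$, flow $(y,-\nabla U(y))$ backwards for time $t_1$ under the Hamiltonian flow, and let $\Psi(y)$ be the resulting position. We claim that $D\Psi(\gamma(t_1))$ is invertible. Otherwise the linearized Hamiltonian system along $\gamma$ has a solution $(\xi,\varpi)$ with
\[
\xi(0)=0,\qquad\xi(t_1)\ne0,\qquad\varpi(t_1)=-\nabla^2U(\gamma(t_1))\,\xi(t_1).
\]
The arc $\gamma|_{[-1,t_1]}$ minimizes $I(\phi)+U(\phi(t_1))$ among paths that start at $\gamma(-1)$, so the second variation of this functional is non-negative. Evaluate it at the field that equals $0$ on $[-1,0]$ and $\xi$ on $[0,t_1]$. Integration by parts gives the value $\langle\varpi+\nabla^2U\,\xi,\xi\rangle(t_1)=0$. This field therefore minimizes the second variation, and solves the Jacobi equation on all of $[-1,t_1]$. As it vanishes on $[-1,0]$, it vanishes identically. This contradicts $\xi(t_1)\neq0$.

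Let $x'$ be close to $x$. By compactness and uniqueness, any optimal ray $\phi$ from $x'$ is close to $\gamma$ on $[0,t_1]$. By lemma \ref{rays} its momentum at $y=\phi(t_1)$ is $-\nabla U(y)$. Hence $y=\Psi^{-1}(x')$, and the initial momentum $p(0)$ is a smooth function of $x'$. It equals $-\nabla U(x')$ almost everywhere. Since $U$ is Lipschitz, $U$ is smooth near $x$.
\end{proof}

Setting $\ell=\sqrt{2U}$ near $\mathcal K\setminus(Z\cup\{x_0\})$, we obtain (b) and (c) from lemmas \ref{saddle}--\ref{smooth}.

For (d), let $O'$ be the set of points whose forward $F$-orbit stays in $O\cap\{V>r\}$ and converges to $Z$. It is open. It contains $\mathcal K\cap\{V>r\}$, because $V$ increases along instantons. Take a smooth proper function $h:O'\to[0,\infty)$ that vanishes near $Z$, and a smooth $g\ge|F\cdot\nabla h|$ that vanishes exactly on $Z$. Then $\psi=\int_0^\infty g\circ F_t\,dt$ is smooth, $F\cdot\nabla\psi=-g$, and $\psi$ is proper because $\psi\ge h$. A small multiple of $\psi$ satisfies (d).

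It remains to prove (e). The local constructions of $\tilde V$ and $\ell$ depend smoothly on $\theta$. Compact subsets of $D$ lie in $D_\theta$ for small $\theta$. So the argument of lemma \ref{saddle} shows that, in $O_z$, points with $\ell_\theta>0$ belong to $D_\theta$, while points with $\ell_\theta=0$ are attracted by the saddle.

For a fixed large $t_1$, the time $t_1$ Hamiltonian flow maps the graph of $-\ell\nabla\ell$ over $\{\psi\le4\}$ into the local stable manifolds. Flow the perturbed local stable manifolds backwards for the same time. For small $\theta$ this gives a graph over a neighbourhood of $N$, smooth in $\theta$, which extends the local one. The form $p\cdot dx$ is exact on a stable manifold, so this is the graph of $-\nabla U_\theta$, where $U_\theta=\frac12\ell_\theta^2$ in the balls $O_z$. The rest of $N$ is a compact subset of $D$. There $U_\theta>0$, and we put $\ell_\theta=\sqrt{2U_\theta}$. Finally, $F_\theta\cdot\nabla\psi<0$ on $N$ outside small neighbourhoods of $Z$, and these neighbourhoods are attracted by the sinks of $F_\theta$. This completes the proof of proposition \ref{geo}.

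\section{Examples}

\subsection{A scalar double well}

We first check the normalization. Let $d=1$, $a=1$ and $b=-V'$ on $\overline D$, with $V(x_0)=0$ and $Z=\{z\}$. Between $x_0$ and $z$ we have $U=\Lambda-V$ and $F=Y=G=V'$. Equations (\ref{eqK}) and (\ref{eqM}) give $K=1$ and $M=|V''(z)|^{1/2}/|V'|$. The set $\Sigma'$ is one point, and (\ref{formula}) becomes
\[
\frac1{\E_x\tau}\sim\frac{\sqrt{V''(x_0)\,|V''(z)|}}{\pi}\,e^{-\Lambda/\eps}.
\]
This is Kramers' rate for reaching the top of the barrier.

\subsection{The Maier--Stein model}\label{secMS}

Consider (\ref{MS}), with coordinates $(x,y)\in\R^2$. Here $a=\frac12\mathrm{Id}$, and (\ref{H1}) holds locally uniformly in $\alpha,\mu>0$. Along every orbit $y\to0$, so the basin of the sink $(1,0)$ is $D=\{x>0\}$ for all parameters. In particular $\alpha$ parametrizes an admissible family. The origin is a saddle with eigenvalues $1$ and $-\mu$, and its unstable manifold lies on the $x$-axis. Put
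\[
g(x)=x-x^3,\qquad \bar V(x)=\tfrac12(1-x^2)^2,\qquad \alpha_c=2\mu(\mu+1).
\]
For a function $S=\bar V(x)+w(x)y^2$, direct computation gives
\begin{equation}
\begin{gathered}
\cH(\cdot,\nabla S)=\mathcal R[w]\,y^2+\tfrac12w'(w'-2\alpha x)\,y^4,\\
\mathcal R[w]:=-gw'+2\alpha xg+2w\big(w-\mu(1+x^2)\big).
\end{gathered}\label{HS}
\end{equation}

\subsubsection{Location of the bifurcation}

Maier and Stein \cite{MS96} locate the critical value through the transverse Jacobi equation. That is a local criterion. To apply theorem \ref{main} we must also exclude cheaper paths far from the axis.

\begin{proposition}\label{axis}
Let $0<\alpha\le\alpha_c$. Then $\Lambda=\frac12$ and $Z=\{(0,0)\}$, so (\ref{H2}) holds. The only instanton is the solution of $\dot x=-g(x)$, $y=0$. It is focal if and only if $\alpha=\alpha_c$.
\end{proposition}

\begin{proof}
We choose $w$ so that $\cH(\cdot,\nabla S)\le0$ in the whole plane. If $\alpha\le\mu$, take $w=\alpha x^2$. Then (\ref{HS}) gives
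\[
\cH(\cdot,\nabla S)=-2\alpha x^2\big(\mu+(\mu-\alpha)x^2\big)y^2.
\]
If $\mu<\alpha\le\alpha_c$, write $\alpha=\mu+\vartheta\mu(1+2\mu)$ with $0<\vartheta\le1$, and take $w=\mu(1-\vartheta)+\mu(1+\vartheta)x^2$. Then
\[
\cH(\cdot,\nabla S)=-2\mu^2\vartheta(1-\vartheta)(1-x^2)^2y^2-4\mu^3\vartheta(1+\vartheta)x^2y^4.
\]
In particular, at $\alpha=\alpha_c$,
\begin{equation}
S=\tfrac12(1-x^2)^2+2\mu x^2y^2,\qquad \cH(\cdot,\nabla S)=-8\mu^3x^2y^4. \label{Scrit}
\end{equation}
In all cases $S(1,0)=0$ and $S(0,y)=\frac12+w(0)y^2\ge\frac12$. By (\ref{square}),
\begin{equation}
V\ge S,\qquad U\ge\tfrac12-S\qquad\text{on }\overline D. \label{compare}
\end{equation}
The path on the axis has action $\frac12$, so $\Lambda=\frac12$.

Suppose that $V(0,y_0)=\frac12$ for some $y_0\ne0$. Then $w(0)=0$. Take paths from $(1,0)$ to $(0,y_0)$, parametrized on $(-\infty,0]$, whose actions tend to $\frac12$. They stay in the compact set $\{V\le1\}$. By (\ref{square}) they converge on bounded intervals to the backward orbit of $b+\nabla S$ through $(0,y_0)$. But this orbit is $(0,y_0e^{-\mu t})$, $t\le0$, which is unbounded. Hence $Z=\{(0,0)\}$. By (\ref{square}) again, $\cH(\cdot,\nabla S)$ vanishes along any instanton. Instantons lie in $D$, so this forces $y\equiv0$.

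By proposition \ref{geo} and symmetry we may now write
\begin{equation}
\begin{aligned}
V&=\bar V+w_-y^2+v_-y^4+O(y^6)&&\text{for $x\le1$ close to $1$},\\
\tfrac12-U&=\bar V+w_+y^2+v_+y^4+O(y^6)&&\text{for }0\le x<1.
\end{aligned}\label{taylor}
\end{equation}
The coefficients are smooth functions of $x$, and $\mathcal R[w_\pm]=0$. The instanton is focal if and only if $w_-=w_+$ on their common interval of definition. By (\ref{compare}) we have $w_-\ge w\ge w_+$, so focality implies $\mathcal R[w]=0$ on that interval. This is false when $\alpha<\alpha_c$.

Let $\alpha=\alpha_c$. Since $U(0,y)=0$, we have $w_+(0)=0$. Since $w_-(1)>0$, the equation $\mathcal R[w_-](1)=0$ gives $w_-(1)=2\mu$. Along the instanton, each of the differences $\Delta_\pm=w_\pm-2\mu x^2$ solves
\[
\dot\Delta=2\Delta\,\big(\mu g'(x)-\Delta\big).
\]
As $t\to+\infty$ we have $g'\to1$ and $\Delta_+\to0$. As $t\to-\infty$ we have $g'\to-2$ and $\Delta_-\to0$. In both limits a small non-zero solution would grow. Hence
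\begin{equation}
w_-=w_+=2\mu x^2\qquad\text{at }\alpha=\alpha_c, \label{wcrit}
\end{equation}
and the instanton is focal.
\end{proof}

\subsubsection{The critical prefactor and the crossover}

Define
\[
\beta_1=\mathrm B(\mu+1,2\mu+1),\qquad\beta_2=4\mu^3\,\mathrm B(2\mu+1,4\mu).
\]
For $\mu=1$ these are $\frac1{12}$ and $\frac1{15}$.

\begin{theorem}\label{thmMS}
\textbf{(Maier--Stein bifurcation)} Fix $\mu>0$. There is a smooth function
$\kappa(\alpha)=\beta_1(\alpha-\alpha_c)+O((\alpha-\alpha_c)^2)$ such that, uniformly for $\alpha$ in a neighbourhood of $\alpha_c$ and $\eps$ small,
\begin{equation}
\frac1{\E_{(1,0)}\tau}=\frac{2\sqrt\mu}{\pi^{3/2}}\,\frac{e^{-1/(2\eps)}}{\sqrt\eps}\int_\R\exp\Big(\frac{\kappa(\alpha)\xi^2-\beta_2\xi^4}{\eps}\Big)d\xi\;\Big(1+O\big(\sqrt\eps+|\alpha-\alpha_c|\big)\Big). \label{crossover}
\end{equation}
In particular (\ref{critical}) holds at $\alpha=\alpha_c$, and (\ref{conj}) fails for every $\mu\in(3/4,3)$.
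\end{theorem}

\begin{proof}
Apply theorem \ref{main} with $\theta=\alpha-\alpha_c$. Choose a section that coincides, near the instanton, with a line $\{x=x_1\}$, where $x_1<1$ is close to $1$. By uniqueness of the invariant manifolds, $V_\theta$ and $U_\theta$ are even in $y$ near the axis. The plane $\{y=p_y=0\}$ is invariant, and $\cH$ does not depend on $\alpha$ there. So (\ref{taylor}) holds for all small $\theta$, with coefficients smooth in $\theta$.

\textit{The quartic term.} Let $\theta=0$ and let $S$ be as in (\ref{Scrit}). Then
\[
b+\nabla S=\big(-g+O(y^2),\ -\mu g'y+O(y^3)\big).
\]
By (\ref{wcrit}), the functions $V$ and $\frac12-U$ have the form $S+h$ with $h=v_\pm y^4+O(y^6)$. They solve
\begin{equation}
0=\cH(\cdot,\nabla S)+(b+\nabla S)\cdot\nabla h+\tfrac12|\nabla h|^2. \label{pert}
\end{equation}
The coefficient of $y^4$ gives $gv_\pm'+4\mu g'v_\pm=-8\mu^3x^2$, that is, $(g^{4\mu}v_\pm)'=-8\mu^3x^2g^{4\mu-1}$. The function $v_-$ is bounded at $x=1$, and $v_+$ is bounded at $x=0$. Since $g$ vanishes at both points,
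\[
g^{4\mu}(v_--v_+)=8\mu^3\int_0^1x^2g^{4\mu-1}\,dx=\beta_2 .
\]

\textit{The quadratic term.} Differentiate $\mathcal R[w_\pm]=0$ in $\theta$ at $0$ and use (\ref{wcrit}). This gives $(g^{2\mu}\partial_\theta w_\pm)'=2xg^{2\mu}$. By the same boundedness argument,
\[
g^{2\mu}\,\partial_\theta(w_--w_+)=-\int_0^12xg^{2\mu}\,dx=-\beta_1 .
\]
In the coordinate $\eta=g(x_1)^{-\mu}y$ on the section, we have thus found
\begin{equation}
U+V=\tfrac12-\big(\beta_1\theta+O(\theta^2)\big)\eta^2+\big(\beta_2+O(\theta)\big)\eta^4+O(\eta^6). \label{phase}
\end{equation}

\textit{The amplitude.} At $\theta=0$, on the axis, $F=Y=G=(-g,0)$ and
\[
a\!:\!\nabla^2V=-a\!:\!\nabla^2U=-g'+2\mu x^2,\qquad \dv Y=-(1+\mu)g'.
\]
Moreover $Q=\mathrm{diag}(4,4\mu)$, and $\ell\sim\sqrt2\,x$ as $x\downarrow0$. Equations (\ref{eqK}) and (\ref{eqM}) become
\[
gK'=-\mu(1-x^2)K,\qquad gM'=(2\mu x^2-g')M,
\]
with solutions $K=x^{-\mu}$ and $M=2^{-1/2}g^{-1}(1-x^2)^{-\mu}$. Since $n=(-1,0)$, we get $KM\langle G,n\rangle=2^{-1/2}g^{-\mu}$. The amplitude is smooth in $(y,\theta)$ and even in $y$, so
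\begin{equation}
KM\langle G,n\rangle\,dy=2^{-1/2}\big(1+O(|\theta|+\eta^2)\big)\,d\eta. \label{amp}
\end{equation}

\textit{Normal form.} Being even, (\ref{phase}) is a smooth function of $\theta$ and $t=\eta^2$, and it extends smoothly to small $t<0$. At $\theta=0$ it has a non-degenerate minimum at $t=0$. By the Morse lemma it equals its minimum value in $t$ plus $\beta_2\zeta(\theta,t)^2$, where $\zeta$ is smooth and $\partial_t\zeta(0,0)=1$. Define a smooth odd coordinate $\xi=\eta\,(1+O(|\theta|+\eta^2))$ by $\xi^2=\zeta(\theta,\eta^2)-\zeta(\theta,0)$. Then
\[
U+V=\tfrac12-\kappa\xi^2+\beta_2\xi^4,\qquad \kappa=-2\beta_2\zeta(\theta,0).
\]
Comparison with (\ref{phase}) gives $\kappa=\beta_1\theta+O(\theta^2)$.

Insert this and (\ref{amp}) in (\ref{formula}). The factor in front of the integral is
\[
\frac{4\sqrt\mu}{\pi\sqrt{2\pi\eps}}\cdot\frac1{\sqrt2}=\frac{2\sqrt\mu}{\pi^{3/2}\sqrt\eps}.
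\]
Extending the integral to $\R$ causes an exponentially small relative error. The mean of $\xi^2$ under the weight $e^{(\kappa\xi^2-\beta_2\xi^4)/\eps}$ is $O(\sqrt\eps+|\kappa|)$. This proves (\ref{crossover}). At $\kappa=0$ the integral equals $\frac12\Gamma(1/4)(\eps/\beta_2)^{1/4}$, which gives (\ref{critical}). Finally, $(\mu+1)/6>1/4$ whenever $\mu>1/2$.
\end{proof}

Formula (\ref{crossover}) shows that the critical window has width $\sqrt\eps$. For $\alpha=\alpha_c+t\sqrt\eps$, locally uniformly in $t$,
\[
\frac{\eps^{1/4}e^{1/(2\eps)}}{\E_{(1,0)}\tau}\longrightarrow\frac{2\sqrt\mu}{\pi^{3/2}}\int_\R e^{\beta_1t\xi^2-\beta_2\xi^4}\,d\xi .
\]
For fixed $\alpha$ slightly above $\alpha_c$ it gives the lowering of the barrier,
\[
\lim_{\eps\downarrow0}\eps\log\E_{(1,0)}\tau=\frac12-\frac{\beta_1^2}{4\beta_2}(\alpha-\alpha_c)^2+O\big((\alpha-\alpha_c)^3\big).
\]

\subsection{Focal instantons of higher order}

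Every exponent $\frac12-\frac1{2k}$ with $k<\infty$ occurs for a polynomial drift. The cases $k=1,2$ were seen above. For $k\ge3$, take $\alpha=\alpha_c$ and replace the second component of (\ref{MS}) by
\[
-\mu(1+x^2)y+2\mu^2y^3-C_0\,y^{2k-1},
\]
with $C_0$ so large that $2\mu^2y^2-C_0y^{2k-2}\le\mu/2$ for all $y$. The equilibria, their linearizations, the symmetries and the basin are unchanged. The function $S$ of (\ref{Scrit}) now satisfies
\[
\cH(\cdot,\nabla S)=-4\mu C_0\,x^2y^{2k}.
\]
Non-constant backward orbits of $b+\nabla S$ on the $y$-axis are still unbounded. So the proof of proposition \ref{axis} applies: the axis is the only instanton, and (\ref{wcrit}) holds.

Let $h$ be $V-S$ or $\frac12-U-S$, and suppose that $h=v(x)y^{2j}+O(y^{2j+2})$ with $2\le j\le k$. If $j<k$, then (\ref{pert}) gives $(g^{2j\mu}v)'=0$, and boundedness at the endpoint forces $v=0$. For $j=k$ it gives $(g^{2k\mu}v)'=-4\mu C_0x^2g^{2k\mu-1}$. By induction,
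\[
f(x_1,y)=4\mu C_0\Big(\int_0^1x^2g^{2k\mu-1}\,dx\Big)\eta^{2k}+O(\eta^{2k+2}),\qquad\eta=g(x_1)^{-\mu}y .
\]
Corollary \ref{exponents}(b) now yields the following.

\begin{proposition}
For every $\mu>0$ and every integer $k\ge2$ there is a critical symmetric double well, with polynomial drift and saddle eigenvalues $1$ and $-\mu$, for which
\[
P(\eps)\sim c\,\eps^{-\frac12+\frac1{2k}}.
\]
\end{proposition}

Thus the eigenvalues at the saddle do not determine the exponent. It is set by the order of contact between $\mathcal W^u$ and $\mathcal W^s$ along the instanton.

\begin{thebibliography}{99}

\bibitem{AGV} V.I. Arnold, S.M. Gusein-Zade, A.N. Varchenko. \textit{Singularities of Differentiable Maps, Vol. II}. Birkh\"auser, 1988.

\bibitem{BBN} D. Barilari, U. Boscain, R.W. Neel. Small-time heat kernel asymptotics at the sub-Riemannian cut locus. \textit{J. Differential Geom.} 92 (2012), 373--416.

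\bibitem{BG1} N. Berglund, B. Gentz. Anomalous behavior of the Kramers rate at bifurcations in classical field theories. \textit{J. Phys. A} 42 (2009), 052001.

\bibitem{BG2} N. Berglund, B. Gentz. The Eyring--Kramers law for potentials with nonquadratic saddles. \textit{Markov Process. Related Fields} 16 (2010), 549--598.

\bibitem{BLM} J.-F. Bony, D. Le Peutrec, L. Michel. Eyring--Kramers law for Fokker--Planck type differential operators. arXiv:2201.01660.

\bibitem{BR} F. Bouchet, J. Reygner. Generalisation of the Eyring--Kramers transition rate formula to irreversible diffusion processes. \textit{Ann. Henri Poincar\'e} 17 (2016), 3499--3532.

\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein. Metastability in reversible diffusion processes I. \textit{J. Eur. Math. Soc.} 6 (2004), 399--424.

\bibitem{Day} M.V. Day. Regularity of boundary quasi-potentials for planar systems. \textit{Appl. Math. Optim.} 30 (1994), 79--101.

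\bibitem{DD} M.V. Day, T.A. Darden. Some regularity results on the Ventcel--Freidlin quasi-potential function. \textit{Appl. Math. Optim.} 13 (1985), 259--282.

\bibitem{DFJV} J.D. Deuschel, P.K. Friz, A. Jacquier, S. Violante. Marginal density expansions for diffusions and stochastic volatility I: Theoretical foundations. \textit{Comm. Pure Appl. Math.} 67 (2014), 40--82.

\bibitem{FS} W.H. Fleming, P.E. Souganidis. Asymptotic series and the method of vanishing viscosity. \textit{Indiana Univ. Math. J.} 35 (1986), 425--447.

\bibitem{FW} M.I. Freidlin, A.D. Wentzell. \textit{Random Perturbations of Dynamical Systems}, 3rd ed. Springer, 2012.

\bibitem{GT} D. Gilbarg, N.S. Trudinger. \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{HS} B. Helffer, J. Sj\"ostrand. Multiple wells in the semi-classical limit I. \textit{Comm. Partial Differential Equations} 9 (1984), 337--408.

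\bibitem{LMS} C. Landim, M. Mariani, I. Seo. Dirichlet's and Thomson's principles for non-selfadjoint elliptic operators with application to non-reversible metastable diffusion processes. \textit{Arch. Ration. Mech. Anal.} 231 (2019), 887--938.

\bibitem{LMN1} D. Le Peutrec, L. Michel, B. Nectoux. Exit time and principal eigenvalue of non-reversible elliptic diffusions. arXiv:2303.06971.

\bibitem{LMN2} D. Le Peutrec, L. Michel, B. Nectoux. Eyring--Kramers formula for the mean exit time of non-Gibbsian elliptic processes: the non characteristic boundary case. arXiv:2509.17678.

\bibitem{LS} J. Lee, I. Seo. Non-reversible metastable diffusions with Gibbs invariant measure I: Eyring--Kramers formula. \textit{Probab. Theory Related Fields} 182 (2022), 849--903.

\bibitem{Lu} D.G. Luchinsky, R.S. Maier, R. Mannella, P.V.E. McClintock, D.L. Stein. Experiments on critical phenomena in a noisy exit problem. \textit{Phys. Rev. Lett.} 79 (1997), 3109--3112.

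\bibitem{MS93} R.S. Maier, D.L. Stein. Effect of focusing and caustics on exit phenomena in systems lacking detailed balance. \textit{Phys. Rev. Lett.} 71 (1993), 1783--1786.

\bibitem{MS96} R.S. Maier, D.L. Stein. A scaling theory of bifurcations in the symmetric weak-noise escape problem. \textit{J. Stat. Phys.} 83 (1996), 291--357. Equation numbers refer to arXiv:cond-mat/9506097.

\bibitem{Mo} S.A. Molchanov. Diffusion processes and Riemannian geometry. \textit{Russian Math. Surveys} 30 (1975), 1--63.

\bibitem{Sheu} S.-J. Sheu. Asymptotic behavior of the invariant density of a diffusion Markov process with small diffusion. \textit{SIAM J. Math. Anal.} 17 (1986), 451--460.

\bibitem{Wa} S. Watanabe. \textit{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
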